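\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newtheorem{defin}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\bn}{\overline\nabla}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Scaling Limit of the Magnetisation\\ in the Ordered Phase of the $O(n)$ Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
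\maketitle

\begin{abstract}
We consider the Langevin dynamics of the nearest-neighbour $O(n)$ model, $n\geq2$, in a box of $N$ sites of $\Z^d$, $d\geq 3$, with a rotation-invariant self-consistent boundary condition. At every temperature at which the model orders, we prove that the magnetisation converges on the timescale $N$ to a Brownian motion on a sphere, and we give a variational formula for its diffusion constant. For the Heisenberg model with precession and a weak field or anisotropy, the limit is Brown's macrospin equation. The Brownian limit is also obtained for heat-bath dynamics. The proof needs no mixing estimate. It does not cover periodic or free boundary conditions.
\end{abstract}

\section{Introduction and main result}

When a continuous symmetry is spontaneously broken, a large finite sample has a well-defined direction of magnetisation, and nothing holds this direction in place. It is expected to diffuse on the sphere, over times proportional to the volume. Pelissetto and Vicari \cite[Section III.B.3]{PV} make this prediction for the $O(n)$ model with any boundary condition that respects the symmetry. For magnetic particles, such a diffusion is the starting assumption of Brown's theory of superparamagnetism \cite{Brown}. To our knowledge, at fixed temperature it has been proved only for models of mean-field type.

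We prove it here for the nearest-neighbour model, for every $n\geq2$ and throughout the ordered phase, under one symmetric boundary condition: each spin outside the box is replaced by its conditional mean given the spins inside. This is Theorem \ref{theo:main}.

Throughout, $n\geq2$, $d\geq3$ and $\beta>0$ are fixed. We write $\Sp$ for the unit sphere of $\R^n$, $\pi$ for its uniform probability measure, $T_s$ for the tangent space at $s\in\Sp$, and $P_s$ for the orthogonal projection onto $T_s$. The group $O(n)$ acts on $\Omega:=\Sp^{\Z^d}$ by acting on all spins at once, and the translations are $(\tau_x\sigma)_y:=\sigma_{x+y}$. A probability measure on $\Omega$ is a \emph{Gibbs measure} if, for each finite $\Lambda\subset\Z^d$, the conditional law of $\sigma_\Lambda$ given the other spins has density proportional to $\exp(\beta\sum\sigma_x\cdot\sigma_y)$. The sum is over the nearest-neighbour edges $xy$ that meet $\Lambda$.

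\begin{defin}[Ordered phase]
An \emph{ordered phase} is a translation-invariant, ergodic Gibbs measure $\mu^e$ such that $\mu^e(\sigma_0)=me$ for some $m>0$ and $e\in\Sp$.
\end{defin}

Any translation-invariant Gibbs measure with long-range order has ordered phases among its ergodic components \cite[Chapter 14]{Georgii}. Such measures exist for all large $\beta$ by the theorem of Fr\"ohlich, Simon and Spencer \cite{FSS}. We fix an arbitrary ordered phase $\mu^e$. We do not assume that it is unique up to rotation. The following auxiliary fact is proved in the appendix.

\begin{lem}\label{lem:symmetry}
The measure $\mu^e$ is invariant under every $g\in O(n)$ with $ge=e$.
\end{lem}

For $u\in\Sp$ we may therefore define $\mu^u$ to be the image of $\mu^e$ under any $g\in O(n)$ with $ge=u$. The mixture
\[
\mu:=\int_\Sp\mu^u\,\pi(du)
\]
is a Gibbs measure which is invariant under translations and under $O(n)$.

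\subsection{The dynamics in a box}

Let $\Lambda=\Lambda_L:=\{1,\ldots,L\}^d$ and $N:=L^d$. The \emph{magnetisation} is
\[
M_L(\sigma):=\frac1N\sum_{x\in\Lambda}\sigma_x .
\]
Let $\rho_L$ be the density of $\sigma_\Lambda$ under $\mu$. It is $O(n)$-invariant. It is also an average of finite-volume Gibbs densities over the boundary condition, so it is smooth and positive. Differentiating this average gives
\[
\nabla_x\log\rho_L=\beta P_{\sigma_x}\sum_{y\sim x}\mu(\sigma_y\mid\sigma_\Lambda).
\]
Here and below $\nabla_x$, $\dv_x$ and $\Delta_x$ are the spherical gradient, divergence and Laplacian in the variable $\sigma_x$.

If $n=3$ we allow a precession term, of arbitrary strength $\gamma\in\R$. If $n\neq3$ we set $\gamma=0$ and omit all cross products. We put $A_sq:=q+\gamma\, s\times q$ for $q\in T_s$.

\begin{defin}[Langevin dynamics with self-consistent boundary condition]\label{defin:dynamics}
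For $W\in C^\infty(\Sp)$ and smooth $F:\Sp^\Lambda\to\R$, let
\begin{equation}\label{eq:generator}
\begin{split}
\cL_L^WF&:=\sum_{x\in\Lambda}\Big[\Delta_xF+\big(P_{\sigma_x}h_x-\gamma\,\sigma_x\times h_x\big)\cdot\nabla_xF\Big],\\
h_x&:=\beta\sum_{y\sim x}\mu(\sigma_y\mid\sigma_\Lambda)-\frac1N\nabla W(\sigma_x).
\end{split}
\end{equation}
Given a family of potentials $(W_t)_{t\geq0}$, we denote by $(\sigma^L(t))_{t\geq0}$ the diffusion on $\Sp^\Lambda$ whose generator at time $t$ is $\cL_L^{W_{t/N}}$.
\end{defin}

For $y\in\Lambda$ we have $\mu(\sigma_y\mid\sigma_\Lambda)=\sigma_y$. So, except at the boundary sites of $\Lambda$, this is the usual Langevin dynamics when $\gamma=0$, and the usual atomistic stochastic Landau--Lifshitz--Gilbert dynamics when $\gamma\ne0$. At the boundary sites the drift is bounded but non-local. The potential $W$ represents an external field or an anisotropy whose total energy is comparable to the temperature.

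\subsection{The macrospin diffusion}

Let $D>0$ and $D'\in\R$, with $D'=0$ if $n\neq3$. For $w\in C^\infty(\Sp)$ we define
\begin{equation}\label{eq:limit generator}
\cG^w\psi(u):=D\Delta\psi(u)-\big(D\nabla w(u)-D'\,u\times\nabla w(u)\big)\cdot\nabla\psi(u),\qquad u\in\Sp .
\end{equation}
For $w=0$ this generates a Brownian motion on $\Sp$. For $n=3$ its forward equation is Brown's Fokker--Planck equation \cite{Brown} for a single magnetic moment with energy $w$.

\subsection{Main result}

Let $\cC$ be the space of smooth functions on $\Omega$ that depend on finitely many spins. For $f\in\cC$ we set
\begin{equation}\label{eq:hat and bar}
\hat f(u):=\mu^u(f),\qquad \bn f:=\sum_{x\in\Z^d}(\nabla_xf)\circ\tau_{-x}.
\end{equation}
The sum is finite, and $\bn f(\sigma)\in T_{\sigma_0}$.

\begin{theo}\label{theo:main}
There are constants $D$ and $D'$, depending only on the ordered phase and on $\gamma$, for which the following holds. Let $(t,s)\mapsto W_t(s)$ be smooth on $[0,\infty)\times\Sp$ and put $w_t(u):=\mu^u(W_t(\sigma_0))$. Let $u_0\in\Sp$, and let $\sigma^L(0)$ have the law of $\sigma_\Lambda$ under $\mu^{u_0}$. Then
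\[
\big(M_L(\sigma^L(Nt))\big)_{t\geq0}\to(m\,u_t)_{t\geq0}\quad\text{in distribution in }C([0,\infty);\R^n)\text{ as }L\to\infty,
\]
where $(u_t)_{t\ge0}$ is the diffusion on $\Sp$ started from $u_0$ with generator $\cG^{w_t}$ at time $t$.

We have $1\leq D\leq(1+\gamma^2)/m^2$. If $\gamma=0$, then $D'=0$ and, for any $u\in\Sp$ and any unit vector $v\in T_u$,
\begin{equation}\label{eq:variational}
D=\inf\big\{\mu^u(|\bn f|^2):\ f\in\cC,\ v\cdot\nabla\hat f(u)=1\big\}.
\end{equation}
\end{theo}

In particular, if $W=0$ then the direction of the magnetisation converges to a Brownian motion.

\begin{rmk}\label{rmk:equilibrium}
Integrating over $u_0$ gives the result for mixtures of the measures $\mu^{u}$. This covers the equilibrium start, with density proportional to $\rho_L\exp(-\frac1N\sum_xW_0(\sigma_x))$. Indeed, by the ergodic theorem, this law is at total variation distance $o(1)$ from the marginal of the mixture with weights proportional to $e^{-w_0(u)}\pi(du)$.
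\end{rmk}

The theorem yields the sharp asymptotics of the autocorrelation time, and shows that the spectrum asymptotically contains that of a rigid rotor.

\begin{cor}\label{cor:spectrum}
Let $\gamma=0$ and $W=0$. Start the dynamics from $\rho_L$ and put $C_L(t):=\E[M_L(\sigma^L(0))\cdot M_L(\sigma^L(t))]$. Then, as $L\to\infty$,
\[
C_L(Nt)\to m^2e^{-(n-1)Dt}\qquad\text{and}\qquad\int_0^\infty\frac{C_L(t)}{C_L(0)}\,dt=\frac{1+o(1)}{(n-1)D}\,L^d .
\]
Moreover, let $\ell\geq1$ and $\epsilon>0$. For large $L$, the number of eigenvalues of $-N\cL_L^0$ within $\epsilon$ of $D\ell(\ell+n-2)$, counted with multiplicity, is at least the dimension of the space of spherical harmonics of degree $\ell$.
\end{cor}

\subsection{Background and related results}

The closest earlier result is that of Bertini, Giacomin and Poquet \cite{BGP}. They proved that the centre of synchronisation of $N$ mean-field plane rotators converges to a Brownian motion on the timescale $N$. Long-time results with disorder, and on graphs that approximate the complete graph, were obtained by Lu\c{c}on and Poquet \cite{LP} and by Coppini \cite{Coppini}. These works rely on a closed equation for the empirical measure, whose circle of equilibria is linearly stable. The lattice model has no such equation, and its spin waves are not expected to relax at a rate bounded away from zero.

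Becker and Menegaki \cite{BM} analysed the spectral gap of the mean-field $O(n)$ model. Caputo, Ott and Shapira \cite{COS} studied the one-dimensional chain. They discuss the diffusion of the global phase heuristically when $\beta$ grows with $L$, and they record that even a polynomial bound on the relaxation time is an open problem for $d\geq2$. We neither use nor prove such a bound. In the physics literature, Garanin \cite{Garanin} passed from atomistic spins to a macroscopic equation by a mean-field closure. Effective fields at the boundary go back to the simulations of M\"uller-Krumbhaar and Binder \cite{MKB}, although their field is not the conditional mean used here.

Formula \eqref{eq:variational} is of the kind familiar for non-gradient lattice gases \cite{Spohn,Varadhan}. There, a spectral gap estimate in boxes is used to show that the formula governs the dynamics. For Gibbs measures this was done under mixing conditions by Varadhan and Yau \cite{VY}. Those conditions fail in an ordered phase.

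\subsection{The effective coefficients}

Suppose that in \eqref{eq:variational} we take $n=2$ and replace $\mu^u$ by the product measure with single-spin density proportional to $e^{\kappa u\cdot s}$. Minimising over functions of one spin gives $(1-I_0(\kappa)^{-2})^{-1}$, where $I_0$ is the modified Bessel function. This is the factor found in \cite{BGP}. The effective potential $w$ is the thermal average used by Callen and Callen \cite{CC} to describe the temperature dependence of magnetic anisotropy.

Pelissetto and Vicari also consider a field that is swept linearly through zero at speed $1/t_s$. They conjecture that the magnetisation, divided by $m$, has a scaling limit for $t_s$ of order $L^{2d}$, and that this limit depends on the temperature only through scale factors \cite[(19)]{PV}. Take $\gamma=0$ and $t_s=N^2/a$, so that $W_t(s)=-\beta a(t-t_0)\,e\cdot s$. In the time variable $t'=D(t-t_0)$, the limit in Theorem \ref{theo:main} has generator
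\[
\Delta+\frac{\beta am}{D}\,t'\,P_ue\cdot\nabla .
\]
By Remark \ref{rmk:equilibrium}, this proves the conjectured scaling for our boundary condition, for sweeps that start in equilibrium at a field of order $1/N$.

\subsection{Heuristics for the proof of Theorem \ref{theo:main}}

After time is multiplied by $N$, the martingale part of $M_L$ is of order one, but its drift is a sum of $N$ terms of order one. We therefore replace each observable $\psi(M_L/|M_L|)$ by a nearby observable $G_L$ from which the large drift has been removed. This device was used by Katzenberger \cite{Katzenberger} for diffusions near a manifold of equilibria, and by Tough \cite{Tough} for a particle system. We use it in a weak form, as in the method of oscillating test functions \cite{MT}.

The spatial average of any $f\in\cC$ is close to $\hat f$ evaluated at the current direction. Many averages therefore track the same slow variable, and \eqref{eq:variational} selects the least noisy one. The Euler--Lagrange equation says that the minimiser has no large drift when tested against \emph{local} functions. The difficulty is that we must test against functions $F$ of all $N$ spins.

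This is where the boundary condition enters. Since $\rho_L$ is a marginal of $\mu$, such an $F$ is itself a local function of the infinite system. Its averaged gradient $\bn F$ thus lies in the space over which we minimised. The Euler--Lagrange equation applies to it exactly, however large $L$ is, and no information about relaxation inside the box is needed.

\subsection{Other boundary conditions}

The periodic and free Gibbs measures in a box are not marginals of $\mu$, so the last step is not available for them. We expect the same limit, but we do not prove it.

\subsection{Structure of the paper}

Section \ref{section:notation} fixes notation. In Section \ref{section:corrector} we construct the observables $G_L$. Theorem \ref{theo:main} and Corollary \ref{cor:spectrum} are proved in Section \ref{section:proof}. Section \ref{section:heat bath} treats the heat-bath dynamics, which is the dynamics simulated in \cite{PV}. The appendix contains the proof of Lemma \ref{lem:symmetry}.

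\section{Notation for the proof of Theorem \ref{theo:main}}\label{section:notation}

We regard functions on $\Sp^\Lambda$ as functions on $\Omega$, and write $\cC_L\subset\cC$ for the smooth ones. The norm of $L^2(\mu)$ is $\|\cdot\|$. For $F\in\cC_L$ we put
\[
\|F\|_{1,L}^2:=N\sum_{x\in\Lambda}\|\nabla_xF\|^2 .
\]
The Cauchy--Schwarz inequality and the translation invariance of $\mu$ give
\begin{equation}\label{eq:CS}
\|\bn F\|\leq\|F\|_{1,L},\qquad F\in\cC_L .
\end{equation}

By the ergodic theorem, $U:=m^{-1}\lim_LM_L$ exists and equals $u$, $\mu^u$-almost surely. It satisfies $U\circ\tau_x=U$. Under $\mu$ it has law $\pi$, and the conditional law of $\sigma$ given $U=u$ is $\mu^u$. Likewise,
\begin{equation}\label{eq:ergodic}
\frac1N\sum_{x\in\Lambda}f\circ\tau_x\to\hat f(U)\quad\text{in }L^2(\mu),\qquad f\in\cC .
\end{equation}
The function $\hat f$ is smooth, because $\hat f(ge)=\mu^e(f\circ g)$ is smooth in $g\in SO(n)$. If $F_L$ are functions of $\sigma_{\Lambda_L}$ and $\varphi\in L^2(\pi)$, we write
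\[
F_L\rightsquigarrow\varphi\quad\text{if}\quad\|F_L-\varphi(U)\|\to0 .
\]

Fix a smooth function $\theta$ with compact support in $(0,\infty)$ which equals $1$ near $m$. We extend $\varphi\in C^\infty(\Sp)$ to $\R^n$ by $\varphi^*(y):=\theta(|y|)\varphi(y/|y|)$. Then
\begin{equation}\label{eq:extension}
\varphi^*(mu)=\varphi(u),\qquad\nabla\varphi^*(mu)=m^{-1}\nabla\varphi(u),\qquad\varphi^*(M_L)\rightsquigarrow\varphi .
\end{equation}

When a time-independent $W\in C^\infty(\Sp)$ has been fixed, we put $w(u):=\mu^u(W(\sigma_0))$ and write $\cL_L$, $\cG$ for $\cL_L^W$, $\cG^w$. We define
\[
V_L:=\frac1N\sum_{x\in\Lambda}W(\sigma_x),\qquad\nu_L:=e^{-V_L}\mu,\qquad\nu:=e^{-w}\pi .
\]
The functions $V_L$ are uniformly bounded, and $V_L\rightsquigarrow w$. For $n=3$ the field $s\times\nabla\varphi(s)$ is divergence-free on $\Sp$. Hence, with $\rho:=\rho_Le^{-V_L}$, we can write \eqref{eq:generator} as $\cL_LF=\rho^{-1}\sum_x\dv_x(\rho A_{\sigma_x}\nabla_xF)$. It follows that
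\begin{equation}\label{eq:form}
a_L(F,G):=-N\int F\,\cL_LG\,d\nu_L=N\sum_{x\in\Lambda}\int\nabla_xF\cdot A_{\sigma_x}\nabla_xG\,d\nu_L,\qquad F,G\in\cC_L .
\end{equation}
The marginal of $\nu_L$ on $\Sp^\Lambda$ is therefore invariant, and the adjoint $\cL_L^\dagger$ is obtained by changing $\gamma$ to $-\gamma$. Since $q\cdot A_sq=|q|^2$, the quantities $a_L(F,F)$ and $\|F\|_{1,L}^2$ are comparable, uniformly in $L$. In the same way,
\begin{equation}\label{eq:limit form}
-\int\varphi\,\cG\psi\,d\nu=\int\nabla\varphi\cdot\bar A_u\nabla\psi\,d\nu,\qquad\text{where }\bar A_uq:=Dq+D'\,u\times q .
\end{equation}

\section{Construction of the corrected observables}\label{section:corrector}

In this section $W$ does not depend on time. We prove the following estimate.

\begin{theo}\label{theo:corrector}
Let $D$ and $D'$ be the constants of Proposition \ref{prop:cell} below. For every $\psi\in C^\infty(\Sp)$ there are $G_L\in\cC_L$ and $\delta_L\to0$ such that $G_L\rightsquigarrow\psi$ and
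\begin{equation}\label{eq:key}
\Big|a_L(F,G_L)+\mu\big(F\,e^{-w(U)}\,\cG\psi(U)\big)\Big|\leq\delta_L\|F\|_{1,L}\qquad\text{for all }F\in\cC_L .
\end{equation}
\end{theo}

\subsection{The cell problem}

For $u\in\Sp$, let $\cH_u$ be the space of $\zeta\in L^2(\mu^u;\R^n)$ with $\zeta(\sigma)\in T_{\sigma_0}$. We denote its inner product and norm by $\langle\cdot,\cdot\rangle_u$ and $\|\cdot\|_u$. Let $\cE_u$ be the closure in $\cH_u$ of $\{\bn f:f\in\cC\}$. We write $(A\zeta)(\sigma):=A_{\sigma_0}\zeta(\sigma)$, so that
\begin{equation}\label{eq:A}
\langle\zeta,A\zeta\rangle_u=\|\zeta\|_u^2,\qquad\|A\zeta\|_u=\sqrt{1+\gamma^2}\,\|\zeta\|_u .
\end{equation}

\begin{lem}\label{lem:slope}
There is a linear map $S_u:\cE_u\to T_u$, of norm at most $1$, such that $S_u\bn f=\nabla\hat f(u)$ for all $f\in\cC$. For $q\in T_u$, the field $\zeta_q:=m^{-1}P_{\sigma_0}q$ belongs to $\cE_u$ and satisfies $S_u\zeta_q=q$.
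\end{lem}

\begin{proof}
For $v\in T_u$ let $J_v$ be the antisymmetric matrix given by $J_vy=(y\cdot u)v-(y\cdot v)u$. Then $J_vu=v$, and $|J_vs|\leq|v|$ for $s\in\Sp$. We differentiate the identity $\hat f(e^{tJ_v}u)=\mu^u(f\circ e^{tJ_v})$ at $t=0$. By translation invariance,
\begin{equation}\label{eq:ward}
v\cdot\nabla\hat f(u)=\sum_x\mu^u(J_v\sigma_x\cdot\nabla_xf)=\langle J_v\sigma_0,\bn f\rangle_u .
\end{equation}
So we may define $S_u$ by $v\cdot S_u\zeta:=\langle J_v\sigma_0,\zeta\rangle_u$. For $f=m^{-1}q\cdot\sigma_0$ we have $\bn f=\zeta_q$ and $\hat f(u')=q\cdot u'$, which gives the last claim.
\end{proof}

\begin{prop}\label{prop:cell}
For $u\in\Sp$ and $q\in T_u$ there is a unique $\chi^u_q\in\cE_u$ such that $S_u\chi_q^u=q$ and $\langle\zeta,A\chi^u_q\rangle_u=0$ for all $\zeta\in\ker S_u$. It is linear in $q$. There are constants $D$ and $D'$, independent of $u$ and $q$, such that
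\begin{equation}\label{eq:cell}
\langle\zeta,A\chi^u_q\rangle_u=S_u\zeta\cdot(Dq+D'\,u\times q)\qquad\text{for all }\zeta\in\cE_u .
\end{equation}
They satisfy $1\le D\le(1+\gamma^2)/m^2$. If $\gamma=0$, then $D'=0$ and \eqref{eq:variational} holds.
\end{prop}

\begin{proof}
We look for $\chi^u_q$ in $\zeta_q+\ker S_u$. Existence, uniqueness and linearity follow from \eqref{eq:A} and the Lax--Milgram theorem on the closed subspace $\ker S_u$. The functional $\zeta\mapsto\langle\zeta,A\chi^u_q\rangle_u$ vanishes on $\ker S_u$, and $S_u$ is onto. It therefore equals $S_u\zeta\cdot B_uq$ for a unique linear map $B_u:T_u\to T_u$.

Let $g\in O(n)$ if $\gamma=0$, and $g\in SO(3)$ otherwise. The formula $(g\zeta)(\sigma):=g\zeta(g^{-1}\sigma)$ defines an isometry of $\cH_u$ onto $\cH_{gu}$. It sends $\bn f$ to $\bn(f\circ g^{-1})$, commutes with $A$, and satisfies $S_{gu}g\zeta=gS_u\zeta$. By uniqueness,
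\begin{equation}\label{eq:covariance}
g\chi^u_q=\chi^{gu}_{gq}\qquad\text{and}\qquad B_{gu}=gB_ug^{-1}.
\end{equation}
If $\gamma=0$, then $B_u$ commutes with all orthogonal maps of $T_u$, and so is a scalar. If $\gamma\neq0$, it commutes with the rotations of the plane $T_u$, and so has the form $q\mapsto Dq+D'u\times q$. By \eqref{eq:covariance} the constants do not depend on $u$. This proves \eqref{eq:cell}.

Let $v\in T_u$ be a unit vector. Taking $q=v$ and $\zeta=\chi^u_v$ in \eqref{eq:cell} gives $D=\|\chi^u_v\|_u^2\geq|S_u\chi_v^u|^2=1$. More generally, if $\zeta\in\cE_u$ and $S_u\zeta=v$, then
\[
D=\langle\zeta,A\chi^u_v\rangle_u\leq\|\zeta\|_u\sqrt{(1+\gamma^2)D}.
\]
The choice $\zeta=\zeta_v$ gives the upper bound on $D$. If $\gamma=0$, the last display needs only $v\cdot S_u\zeta=1$. It then says that $D\leq\|\zeta\|_u^2$, with equality at $\zeta=\chi^u_v$. Since $S_u$ is continuous and the fields $\bn f$ are dense in $\cE_u$, we obtain \eqref{eq:variational}.
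\end{proof}

\subsection{Proof of Theorem \ref{theo:corrector}}

By a diagonal argument, it is enough to find, for each $\epsilon>0$, functions $G_L\rightsquigarrow\psi$ which satisfy \eqref{eq:key} with $\limsup_L\delta_L\leq C\epsilon$. Here $C$ must not depend on $\epsilon$.

\subsubsection*{Step 1: local approximation of the solution of the cell problem}

Given $u'\in\Sp$, choose $f\in\cC$ with $\|\bn f-\chi^{u'}_{\nabla\psi(u')}\|_{u'}<\epsilon$. If $u=gu'$ with $g\in SO(n)$, then \eqref{eq:covariance} gives
\[
\big\|\bn f-\chi^u_{\nabla\psi(u)}\big\|_u=\big\|\bn(f\circ g)-\chi^{u'}_{g^{-1}\nabla\psi(gu')}\big\|_{u'} .
\]
The right-hand side is continuous in $g$, so the left-hand side is less than $\epsilon$ for $u$ near $u'$. By compactness there are a smooth partition of unity $\varphi_1,\ldots,\varphi_k$ on $\Sp$ and $f_1,\ldots,f_k\in\cC$ such that
\[
\big\|\bn f_i-\chi^u_{\nabla\psi(u)}\big\|_u<\epsilon\qquad\text{whenever }\varphi_i(u)>0 .
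\]
Applying $S_u$ shows that $|\nabla(\psi-\hat f_i)(u)|<\epsilon$ for such $u$. We define
\[
\xi^u:=\sum_i\varphi_i(u)\Big[\bn f_i+\zeta_{\nabla(\psi-\hat f_i)(u)}\Big].
\]
This is a bounded continuous function of $(u,\sigma)$, and
\begin{equation}\label{eq:xi close}
\big\|\xi^u-\chi^u_{\nabla\psi(u)}\big\|_u\leq(1+m^{-1})\epsilon\qquad\text{for all }u\in\Sp .
\end{equation}
We put $\xi(\sigma):=\xi^{U(\sigma)}(\sigma)$.

\subsubsection*{Step 2: definition of $G_L$}

Choose $r$ so that each $f_i$ depends only on the spins in $[-r,r]^d$. Let $f_{i,L}:=\frac1N\sum_yf_i\circ\tau_y$, where the sum is over those $y$ for which $y+\{-r,\ldots,r\}^d\subset\Lambda$. We define
\begin{equation}\label{eq:G}
G_L:=\psi^*(M_L)+\sum_i\varphi_i^*(M_L)\big(f_{i,L}-\hat f_i^*(M_L)\big)\in\cC_L .
\end{equation}
By \eqref{eq:ergodic} and \eqref{eq:extension}, we have $f_{i,L}-\hat f_i^*(M_L)\to0$ in $L^2(\mu)$. Hence $G_L\rightsquigarrow\psi$.

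The fields $N\nabla_xG_L$ are bounded uniformly in $x$ and $L$. If $x+\{-2r,\ldots,2r\}^d\subset\Lambda$, which excludes only $o(N)$ sites, then
\begin{equation}\label{eq:grad G}
N\nabla_xG_L=P_{\sigma_x}b_L+\sum_i\varphi_i^*(M_L)\,(\bn f_i)\circ\tau_x ,
\end{equation}
where
\[
b_L:=\nabla\psi^*(M_L)-\sum_i\varphi_i^*(M_L)\nabla\hat f_i^*(M_L)+\sum_i\big(f_{i,L}-\hat f_i^*(M_L)\big)\nabla\varphi_i^*(M_L).
\]
The coefficients $b_L$ and $\varphi_i^*(M_L)$ do not depend on $x$. They converge in $L^2(\mu)$ to $m^{-1}\sum_i\varphi_i(U)\nabla(\psi-\hat f_i)(U)$ and $\varphi_i(U)$ respectively. Since $U\circ\tau_x=U$ and $V_L\rightsquigarrow w$, it follows that
\begin{equation}\label{eq:grad converges}
\frac1N\sum_{x\in\Lambda}\big\|e^{-V_L}N\nabla_xG_L-e^{-w(U)}\,\xi\circ\tau_x\big\|^2\to0 .
\end{equation}

\subsubsection*{Step 3: testing against an arbitrary function}

Let $F\in\cC_L$. By \eqref{eq:form}, \eqref{eq:grad converges} and the Cauchy--Schwarz inequality,
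\begin{equation}\label{eq:replacement}
a_L(F,G_L)=\sum_{x\in\Lambda}\mu\big(e^{-w(U)}\,\nabla_xF\cdot(A\xi)\circ\tau_x\big)+o(1)\|F\|_{1,L},
\end{equation}
where $o(1)$ is uniform in $F$. We translate the term with index $x$ by $-x$. As $\nabla_xF=0$ for $x\notin\Lambda$, the sum becomes
\[
\mu\big(e^{-w(U)}\,\bn F\cdot A\xi\big)=\int\langle\bn F,A\xi^u\rangle_u\,\nu(du).
\]
Now $F\in\cC$, so $\bn F\in\cE_u$ and $S_u\bn F=\nabla\hat F(u)$ for every $u$. Therefore \eqref{eq:cell} and \eqref{eq:xi close} give
\[
\big|\langle\bn F,A\xi^u\rangle_u-\nabla\hat F(u)\cdot\bar A_u\nabla\psi(u)\big|\leq\sqrt{1+\gamma^2}\,(1+m^{-1})\,\epsilon\,\|\bn F\|_u .
\]
By \eqref{eq:CS}, the integral of the right-hand side against $\nu$ is at most $C\epsilon\|F\|_{1,L}$. Finally, \eqref{eq:limit form} gives
\[
\int\nabla\hat F\cdot\bar A_u\nabla\psi\,d\nu=-\int\hat F\,\cG\psi\,d\nu=-\mu\big(F\,e^{-w(U)}\,\cG\psi(U)\big).
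\]
This proves \eqref{eq:key} with $\delta_L=C\epsilon+o(1)$, as required. \qed

\section{Proof of Theorem \ref{theo:main}}\label{section:proof}

We write $X^L_t:=M_L(\sigma^L(Nt))$. The theorem follows from three propositions.

\begin{prop}\label{prop:semigroup}
Let $W$ be time-independent, $t\geq0$ and $\varphi\in L^2(\pi)$. If $F_L\rightsquigarrow\varphi$, then $e^{tN\cL_L}F_L\rightsquigarrow e^{t\cG}\varphi$.
\end{prop}

\begin{prop}\label{prop:tight}
Let $W$ be time-independent and let $\sigma^L$ be stationary. Then $\E|X^L_t-X^L_s|^4\leq C|t-s|^2$ for $|t-s|\leq1$, with $C$ independent of $L$.
\end{prop}

\begin{prop}\label{prop:girsanov}
Let $(W_t)$ and $(\tilde W_t)$ be piecewise smooth in time, with $|\nabla W_t-\nabla\tilde W_t|\leq\delta$ on $[0,T]\times\Sp$. For any common initial law, the corresponding laws of $(\sigma^L(Nt))_{t\leq T}$ differ by at most $C\delta\sqrt T$ in total variation, with $C$ independent of $L$. The same is true of the two limiting diffusions on $\Sp$.
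\end{prop}

We first deduce the theorem. The statements about $D$ and $D'$ are in Proposition \ref{prop:cell}. It is enough to prove convergence on an interval $[0,T]$.

Suppose to begin with that $t\mapsto W_t$ is piecewise constant. Suppose also that the initial law is the marginal of $\kappa(U)\mu$, where $\kappa$ is a bounded probability density with respect to $\pi$. On each of the finitely many intervals of constancy, the invariant density is comparable to $\rho_L$. Hence the density of $\sigma^L(Nt)$ is at most $C\rho_L$ for all $t\leq T$ and all $L$. The bound of Proposition \ref{prop:tight} then holds on each interval, with a larger constant, and $(X^L)$ is tight by Kolmogorov's criterion.

Let $0=t_0<\cdots<t_k=T$ include the discontinuities of $W$, and let $\phi_0,\ldots,\phi_k$ be continuous functions on $\R^n$. Write $Q_j$ for the transition operator of $\sigma^L$ from time $Nt_{j-1}$ to time $Nt_j$. By the Markov property,
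\[
\E\prod_{j=0}^k\phi_j(X^L_{t_j})=\mu\Big(\kappa(U)\,\phi_0(M_L)\,Q_1\big[\phi_1(M_L)\,Q_2[\cdots Q_k[\phi_k(M_L)]]\big]\Big).
\]
If $F_L\rightsquigarrow\varphi$, then $\phi_j(M_L)F_L\rightsquigarrow\phi_j(m\,\cdot)\varphi$. Applying this and Proposition \ref{prop:semigroup} in turn, we see that the expectation converges to $\E\prod_j\phi_j(mu_{t_j})$, where the limiting diffusion has initial law $\kappa\pi$. This proves convergence in distribution. Proposition \ref{prop:girsanov} extends it to smooth $W$, by piecewise constant approximation.

It remains to start from $\mu^{u_0}$. Let $u$ be within geodesic distance $\delta$ of $u_0$. Choose $g\in SO(n)$ with $gu=u_0$ and $|g-I|\leq\delta$ in operator norm. If $\sigma^L$ starts from $\mu^u$ and has potential $W_t$, then $g\sigma^L$ starts from $\mu^{u_0}$ and has potential $W_t\circ g^{-1}$. We have $|gX^L_t-X^L_t|\leq\delta$ and $|\nabla(W_t\circ g^{-1})-\nabla W_t|\leq C\delta$. By Proposition \ref{prop:girsanov}, the laws of $X^L$ started from $\mu^u$ and from $\mu^{u_0}$ are therefore within $C\delta$ in the bounded Lipschitz metric, uniformly in $L$. The same argument applies to the limiting diffusion. We take $\kappa$ supported within distance $\delta$ of $u_0$, let $L\to\infty$, and then let $\delta\to0$. This proves Theorem \ref{theo:main}, given the three propositions.

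\subsection{Proof of Proposition \ref{prop:semigroup}}

We first show that, for $\lambda>0$,
\begin{equation}\label{eq:resolvent}
F_L\rightsquigarrow\varphi\quad\text{implies}\quad K_L:=(\lambda-N\cL_L)^{-1}F_L\rightsquigarrow\psi:=(\lambda-\cG)^{-1}\varphi .
\end{equation}
The semigroups are contractions for the norms of $L^2(\nu_L)$ and $L^2(\nu)$. These norms are equivalent to those of $L^2(\mu)$ and $L^2(\pi)$, uniformly in $L$. We may therefore assume that $\varphi$ is smooth and that $F_L=\varphi^*(M_L)$. Then $\psi$ and $K_L$ are smooth by elliptic regularity.

Let $G_L$ be given by Theorem \ref{theo:corrector}, and put $Z:=K_L-G_L$. Testing the equation for $K_L$ against $Z$ gives
\[
\lambda\int Z^2\,d\nu_L+a_L(Z,Z)=\int Z\,(F_L-\lambda G_L)\,d\nu_L-a_L(Z,G_L).
\]
Since $F_L-\lambda G_L\rightsquigarrow\varphi-\lambda\psi=-\cG\psi$, the first term on the right equals
\[
-\mu\big(Z\,e^{-w(U)}\,\cG\psi(U)\big)+o(1)\|Z\| .
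\]
By \eqref{eq:key}, the whole right-hand side is thus $o(1)(\|Z\|+\|Z\|_{1,L})$. The left-hand side is at least $c(\|Z\|^2+\|Z\|_{1,L}^2)$, with $c>0$ independent of $L$. Hence $\|Z\|\to0$, which proves \eqref{eq:resolvent}.

We pass to the semigroups in the usual way. Let $B$ generate a contraction semigroup, let $K$ be in its domain, and let $t>0$. Then $(1-tB/k)^{-k}K=\E[e^{\Theta B}K]$, where $\Theta$ is a gamma variable with mean $t$ and variance $t^2/k$. So, in the norm of the underlying space,
\begin{equation}\label{eq:euler}
\big\|e^{tB}K-(1-tB/k)^{-k}K\big\|\leq tk^{-1/2}\|BK\| .
\end{equation}
Given a smooth $\psi$, let $\varphi:=(1-\cG)\psi$ and $K_L:=(1-N\cL_L)^{-1}\varphi^*(M_L)$. Then $K_L\rightsquigarrow\psi$, and $\|N\cL_LK_L\|$ is bounded. Applying \eqref{eq:resolvent} $k$ times gives
\[
(1-tN\cL_L/k)^{-k}K_L\rightsquigarrow(1-t\cG/k)^{-k}\psi .
\]
We let $k\to\infty$ and use \eqref{eq:euler} on both sides, to obtain $e^{tN\cL_L}K_L\rightsquigarrow e^{t\cG}\psi$. The general case follows from the contraction property and the density of smooth functions in $L^2(\pi)$. \qed

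\subsection{Proof of Proposition \ref{prop:tight}}

We use the forward--backward martingale decomposition of Lyons and Zheng \cite{LZ}. The time reversal of the stationary process has generator $\cL_L^\dagger$. For $s<t$ we therefore have
\[
X^L_t-X^L_s=I+\int_s^tN\cL_LM_L(\sigma^L(Nr))\,dr,\qquad
X^L_s-X^L_t=I^\dagger+\int_s^tN\cL^\dagger_LM_L(\sigma^L(Nr))\,dr .
\]
Here $I$ and $I^\dagger$ are increments of continuous martingales, for the forward and the reversed process respectively. The quadratic variation of the $j$th coordinate of either martingale grows at rate $2N\sum_x|\nabla_xM_L^j|^2\leq2$.

If $\gamma=0$, the two integrals are equal. Otherwise, the rotation invariance of $\rho_L$ gives $\sum_x\sigma_x\times\nabla_x\log\rho_L=0$, and so
\[
N(\cL_L-\cL_L^\dagger)M_L=-2\gamma\sum_{x\in\Lambda}\sigma_x\times h_x=\frac{2\gamma}N\sum_{x\in\Lambda}\sigma_x\times\nabla W(\sigma_x).
\]
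This is bounded uniformly in $L$. Subtracting the two decompositions, we get $2|X^L_t-X^L_s|\leq|I|+|I^\dagger|+C(t-s)$. The Burkholder--Davis--Gundy inequality completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:girsanov}}

At each of the $N$ sites, the two drifts in \eqref{eq:generator} differ by a tangent vector of length at most $\sqrt{1+\gamma^2}\,\delta/N$. By Girsanov's theorem, the relative entropy of the two laws up to time $NT$ is at most
\[
\frac14\cdot NT\cdot N\cdot\frac{(1+\gamma^2)\delta^2}{N^2}=\frac{(1+\gamma^2)T\delta^2}{4}.
\]
Pinsker's inequality gives the claim. Lemma \ref{lem:slope}, applied to $f=(W_t-\tilde W_t)(\sigma_0)$, shows that $|\nabla w_t-\nabla\tilde w_t|\leq\delta$. The same argument therefore applies to the limiting diffusions. \qed

\subsection{Proof of Corollary \ref{cor:spectrum}}

The first limit follows from Theorem \ref{theo:main}, since $\Delta u=-(n-1)u$ on $\Sp$. For the second we need an integrable bound. The $\R^n$-valued function $F_t:=e^{tN\cL_L}M_L$ satisfies $F_t(g\sigma)=gF_t(\sigma)$ for $g\in O(n)$. Let $e_1,\ldots,e_n$ be the standard basis and $J_{ij}:=e_ie_j^{T}-e_je_i^{T}$. Differentiating in $g$ gives $J_{ij}F_t=\sum_x(J_{ij}\sigma_x\cdot\nabla_x)F_t$. For $y\in\R^n$, $s\in\Sp$ and $q\in T_s$ we have
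\[
\sum_{i<j}|J_{ij}y|^2=(n-1)|y|^2,\qquad\sum_{i<j}(J_{ij}s\cdot q)^2=|q|^2 .
\]
The Cauchy--Schwarz inequality now gives $(n-1)\|F_t\|^2\leq\|F_t\|_{1,L}^2=-\frac12\frac{d}{dt}\|F_t\|^2$. Hence $|C_L(Nt)|\leq e^{-(n-1)t}$, and dominated convergence applies.

Let $Y$ be a spherical harmonic of degree $\ell$, and put $\lambda_\ell:=D\ell(\ell+n-2)$ and $Y_L:=Y^*(M_L)$. By Proposition \ref{prop:semigroup}, $\|e^{N\cL_L}Y_L-e^{-\lambda_\ell}Y_L\|\to0$. Let $\Pi_L$ be the spectral projection of the self-adjoint operator $-N\cL_L$ on $(\lambda_\ell-\epsilon,\lambda_\ell+\epsilon)$. Then $\|Y_L-\Pi_LY_L\|\to0$, so $\|\Pi_LY_L\|\to\|Y\|_{L^2(\pi)}$. The space of such $Y$ is finite-dimensional, so the linear map $Y\mapsto\Pi_LY_L$ is injective for large $L$. \qed

\section{Extension to heat-bath dynamics}\label{section:heat bath}

In this section $W=0$ and $\gamma=0$. Each spin in $\Lambda$ is now resampled at rate $1$ from its conditional law under $\rho_L$. We put
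\[
\partial^\Lambda_xF:=F-\mu(F\mid\sigma_{\Lambda\setminus\{x\}}),\qquad\partial_xf:=f-\mu(f\mid\sigma_{\Z^d\setminus\{x\}}).
\]
The generator is $\cL_L:=-\sum_{x\in\Lambda}\partial_x^\Lambda$. The operator $\partial_x$ is given by the single-site Gibbs kernel. It therefore maps $\cC$ to $\cC$, and it is the same for every $\mu^u$. In place of the definition in \eqref{eq:hat and bar} we now take $\bn f:=\sum_x(\partial_xf)\circ\tau_{-x}$.

\begin{theo}\label{theo:heat bath}
Let $\sigma^L$ be the heat-bath dynamics, started from the law of $\sigma_\Lambda$ under $\mu^{u_0}$. Let $D$ be given by \eqref{eq:variational}, with the new meaning of $\bn$. Then $0<D<\infty$, and $(M_L(\sigma^L(Nt)))_{t\geq0}$ converges in distribution in the Skorokhod space to $(mu_t)_{t\geq0}$. Here $(u_t)$ is the Brownian motion on $\Sp$ with generator $\cG=D\Delta$, started from $u_0$.
\end{theo}

\begin{proof}
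We follow Sections \ref{section:corrector} and \ref{section:proof}, and give the steps that change. We now have
\[
a_L(F,G)=N\sum_{x\in\Lambda}\mu(\partial_x^\Lambda F\,\partial_x^\Lambda G),\qquad\|F\|_{1,L}^2:=a_L(F,F).
\]
Let $F\in\cC_L$. Then $\partial_xF=0$ for $x\notin\Lambda$, and $\partial_xF=\partial_x^\Lambda F$ if $x$ and all its neighbours are in $\Lambda$. Also $\|\partial_xF\|\leq\|\partial_x^\Lambda F\|$ for every $x\in\Lambda$, since conditional expectations are orthogonal projections. So \eqref{eq:CS} still holds.

\emph{The cell problem.} We take $\cH_u:=L^2(\mu^u)$, with $A$ the identity and $(g\zeta)(\sigma):=\zeta(g^{-1}\sigma)$. Put $r_v:=-\beta J_v\sigma_0\cdot\sum_{y\sim0}\sigma_y$. The field $s\mapsto J_vs$ is divergence-free on $\Sp$. Integrating by parts in $\sigma_0$ shows that $J_v\sigma_0\cdot\nabla_0f$ and $r_vf$ have the same conditional mean given the other spins. In particular, $r_v$ has conditional mean zero. Hence $\mu^u(J_v\sigma_0\cdot\nabla_0f)=\mu^u(r_v\,\partial_0f)$, and \eqref{eq:ward} becomes
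\[
v\cdot\nabla\hat f(u)=\langle r_v,\bn f\rangle_u .
\]
Thus Lemma \ref{lem:slope} holds with $S_u$ of norm at most $2d\beta$, and with $\zeta_q:=m^{-1}\partial_0(q\cdot\sigma_0)$. The proof of Proposition \ref{prop:cell} then gives \eqref{eq:cell} and \eqref{eq:variational}, with $D'=0$ and $(2d\beta)^{-2}\leq D\leq m^{-2}$.

\emph{The corrected observables.} Step 1 changes only in the constant in \eqref{eq:xi close}. We define $G_L$ by \eqref{eq:G}. It is a fixed smooth function of finitely many averages, each of which changes by $O(1/N)$ when one spin is changed. So $N\partial_x^\Lambda G_L$ is uniformly bounded. By Taylor's formula, for all but $o(N)$ sites $x$,
\[
N\partial^\Lambda_xG_L=b_L\cdot\partial_x\sigma_x+\sum_i\varphi_i^*(M_L)\,(\bn f_i)\circ\tau_x+O(1/N).
\]
This replaces \eqref{eq:grad G}, and gives \eqref{eq:grad converges} with $\partial^\Lambda_x$ in place of $\nabla_x$. By the Cauchy--Schwarz inequality, changing $\partial_x^\Lambda F$ to $\partial_xF$ at the $o(N)$ boundary sites costs $o(1)\|F\|_{1,L}$. So \eqref{eq:replacement} becomes
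\[
a_L(F,G_L)=\sum_{x\in\Lambda}\mu(\partial_xF\;\xi\circ\tau_x)+o(1)\|F\|_{1,L}.
\]
The rest of Step 3 is unchanged, and we obtain \eqref{eq:key}. For fixed $L$ the generator is bounded on $L^2$, so \eqref{eq:key} extends by density to all square-integrable functions $F$ of $\sigma_\Lambda$. The proof of Proposition \ref{prop:semigroup} therefore applies without any regularity of $K_L$.

\emph{Tightness.} The dynamics is reversible. In equilibrium on $[0,T]$ we thus have
\[
2(X^L_t-X^L_0)=I_t-(I^\dagger_T-I^\dagger_{T-t})+O(1/N),
\]
where $I$ and $I^\dagger$ are the forward and backward martingales, and the error comes from taking left limits. These martingales have jumps of size at most $2/N$, and their predictable quadratic variations grow at rate at most $4$. By Aldous' criterion they are tight, with continuous limit points. The same is then true of $X^L$, also for initial densities bounded by $C\rho_L$.

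The finite-dimensional distributions and the passage to the initial law $\mu^{u_0}$ are treated as in Section \ref{section:proof}. Proposition \ref{prop:girsanov} is not needed, because the dynamics commutes with rotations.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:symmetry}}

The stabiliser of $e$ is generated by the reflections $y\mapsto y-2(y\cdot v)v$, where $v$ is a unit vector orthogonal to $e$. We fix such a $v$, and use the cluster representation of Wolff \cite{Wolff} and of Edwards and Sokal \cite{ES}. The idea that infinite clusters can be flipped at only a surface cost is familiar from Sheffield's cluster swapping \cite{Sheffield}.

Put $s_x:=\sigma_x\cdot v$, which is almost surely non-zero. Given $\sigma$, declare each edge $b=xy$ open ($\omega_b=1$) independently with probability
\[
p_b(\sigma):=1-\exp\big(-2\beta\max(s_xs_y,0)\big).
\]
Let $\mathbf P$ be the law of $(\sigma,\omega)$ when $\sigma$ has law $\mu^e$. It is ergodic, being a factor of the product of $\mu^e$ and an i.i.d.\ field. The sign of $s_x$ is constant on each open cluster.

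A closed edge has weight $e^{\beta\sigma_x\cdot\sigma_y}(1-p_b)=\exp(\beta(\sigma_x\cdot\sigma_y-s_xs_y)-\beta|s_xs_y|)$. This is unchanged when either of its spins is reflected. The weight $e^{\beta\sigma_x\cdot\sigma_y}p_b$ of an open edge is unchanged when both are reflected. By the Gibbs property, we have the following.
\begin{itemize}
\item[$(*)$] Let $K\subset K'$ be finite. Restrict $\mathbf P$ to the event that $K'$ is the union of the clusters that meet $K$. Then reflecting the spins in $K'$ preserves this restriction.
\end{itemize}

\subsubsection*{Step 1: infinite clusters of opposite signs are not adjacent}

Let $\sigma'$ be obtained from $\sigma$ by reflecting all negative infinite clusters. The law $\mathbf P'$ of $(\sigma',\omega)$ is translation-invariant. For a cube $B$ with inner boundary $\partial B$, let $\mathbf Q_B$ be the joint law of spins and edges in $B$ with free boundary condition. By the Gibbs property, the restriction of $\mathbf P$ to $B$ is at most $e^{C|\partial B|}\mathbf Q_B$.

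Inside $B$, we obtain $\sigma'$ by reflecting those clusters of $\omega|_B$ that meet a certain random subset of $\partial B$. For each of the $2^{|\partial B|}$ possible subsets, this operation preserves $\mathbf Q_B$. Hence the restriction of $\mathbf P'$ to $B$ is at most $e^{C'|\partial B|}\mathbf Q_B$.

Fix an edge $b=xy$. Let $\phi$ be a bounded local function of $(\sigma,\omega)$ that does not depend on $\omega_b$, and put $\Psi:=(\omega_b-p_b)\phi$. For large $B$, choose at least $c|B|$ translates of $\Psi$ with disjoint supports in $B$. Under $\mathbf Q_B$, given the spins, they are independent and centred. By Hoeffding's inequality, their average exceeds a given $\epsilon>0$ in absolute value with probability at most $2e^{-c_\epsilon|B|}$. The average therefore also tends to zero in probability under $\mathbf P'$. By translation invariance, $\mathbf E'\Psi=0$. A monotone class argument removes the assumption that $\phi$ is local.

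We take $\phi$ to be the indicator of the event $H$ that both $x$ and $y$ lie in infinite clusters after $b$ is deleted. This gives
\[
\mathbf E[p_b(\sigma');H]=\mathbf E[\omega_b;H]=\mathbf E[p_b(\sigma);H].
\]
On $H$ we have $p_b(\sigma')=1-e^{-2\beta|s_xs_y|}>0$. Also $p_b(\sigma)=p_b(\sigma')$ there if $s_xs_y>0$, and $p_b(\sigma)=0$ otherwise. So $s_xs_y>0$ almost surely on $H$. If $x$ and $y$ lie in infinite clusters of opposite signs, then $b$ is closed and $H$ occurs. This therefore has probability zero.

\subsubsection*{Step 2: infinite clusters of opposite signs do not coexist}

Suppose that, with positive probability, $x$ is in a positive infinite cluster and $y$ is in a negative one. Choose such a pair at minimal graph distance $k$. By Step 1, $k\geq2$. Let $z$ be a neighbour of $x$ at distance $k-1$ from $y$. By minimality, the cluster of $z$ is almost surely finite on this event. By $(*)$, we may require in addition that $s_z>0$, and the probability remains positive. Given the spins and the other edges, the edge $xz$ is then open with positive probability. So, with positive probability, $z$ is in a positive infinite cluster and $y$ is in a negative one. This contradicts the minimality of $k$.

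\subsubsection*{Step 3: conclusion}

By Step 2 and ergodicity, one of the two signs almost surely has no infinite cluster. By $(*)$, the event that the cluster of $0$ is finite contributes nothing to $\mathbf Es_0$. Hence
\[
0=m\,e\cdot v=\mathbf Es_0=\pm\,\mathbf E\big[|s_0|;\ 0\text{ is in an infinite cluster}\big].
\]
So all clusters are almost surely finite. We apply $(*)$ with $K$ the support of a local function, and sum over $K'$. This shows that $\mu^e$ is invariant under the reflection. \qed

\begin{thebibliography}{99}

\bibitem{BM} S. Becker and A. Menegaki. Spectral gap in mean-field $O(n)$-model. \emph{Communications in Mathematical Physics}, 380:1361--1400, 2020.

\bibitem{BGP} L. Bertini, G. Giacomin and C. Poquet. Synchronization and random long time dynamics for mean-field plane rotators. \emph{Probability Theory and Related Fields}, 160:593--653, 2014.

\bibitem{Brown} W. F. Brown, Jr. Thermal fluctuations of a single-domain particle. \emph{Physical Review}, 130:1677--1686, 1963.

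\bibitem{CC} H. B. Callen and E. Callen. The present status of the temperature dependence of magnetocrystalline anisotropy, and the $l(l+1)/2$ power law. \emph{Journal of Physics and Chemistry of Solids}, 27:1271--1285, 1966.

\bibitem{COS} P. Caputo, S. Ott and A. Shapira. Relaxation time and topology in 1D $O(N)$ models. arXiv:2407.12610, 2024.

\bibitem{Coppini} F. Coppini. Long time dynamics for interacting oscillators on graphs. arXiv:1908.01520, 2019.

\bibitem{ES} R. G. Edwards and A. D. Sokal. Generalization of the Fortuin--Kasteleyn--Swendsen--Wang representation and Monte Carlo algorithm. \emph{Physical Review D}, 38:2009--2012, 1988.

\bibitem{FSS} J. Fr\"ohlich, B. Simon and T. Spencer. Infrared bounds, phase transitions and continuous symmetry breaking. \emph{Communications in Mathematical Physics}, 50:79--95, 1976.

\bibitem{Garanin} D. A. Garanin. Fokker--Planck and Landau--Lifshitz--Bloch equations for classical ferromagnets. \emph{Physical Review B}, 55:3050--3057, 1997.

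\bibitem{Georgii} H.-O. Georgii. \emph{Gibbs Measures and Phase Transitions}. De Gruyter, second edition, 2011.

\bibitem{Katzenberger} G. S. Katzenberger. Solutions of a stochastic differential equation forced onto a manifold by a large drift. \emph{Annals of Probability}, 19:1587--1628, 1991.

\bibitem{LP} E. Lu\c{c}on and C. Poquet. Long time dynamics and disorder-induced traveling waves in the stochastic Kuramoto model. \emph{Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 53:1196--1240, 2017.

\bibitem{LZ} T. J. Lyons and W. Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque}, 157--158:249--271, 1988.

\bibitem{MKB} H. M\"uller-Krumbhaar and K. Binder. A ``self-consistent'' Monte Carlo method for the Heisenberg ferromagnet. \emph{Zeitschrift f\"ur Physik}, 254:269--280, 1972.

\bibitem{MT} F. Murat and L. Tartar. $H$-convergence. In \emph{Topics in the Mathematical Modelling of Composite Materials}, pages 21--43. Birkh\"auser, 1997.

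\bibitem{PV} A. Pelissetto and E. Vicari. Off-equilibrium scaling behaviors driven by time-dependent external fields in three-dimensional O($N$) vector models. \emph{Physical Review E}, 93:032141, 2016. arXiv:1512.06201.

\bibitem{Sheffield} S. Sheffield. Random surfaces. \emph{Ast\'erisque}, 304, 2005.

\bibitem{Spohn} H. Spohn. \emph{Large Scale Dynamics of Interacting Particles}. Springer, 1991.

\bibitem{Tough} O. Tough. Scaling limit of the Fleming-Viot multi-colour process. arXiv:2110.05049, 2021.

\bibitem{Varadhan} S. R. S. Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions II. In \emph{Asymptotic Problems in Probability Theory: Stochastic Models and Diffusions on Fractals}, pages 75--128. Longman, 1993.

\bibitem{VY} S. R. S. Varadhan and H.-T. Yau. Diffusive limit of lattice gas with mixing conditions. \emph{Asian Journal of Mathematics}, 1:623--678, 1997.

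\bibitem{Wolff} U. Wolff. Collective Monte Carlo updating for spin systems. \emph{Physical Review Letters}, 62:361--364, 1989.

\end{thebibliography}
\end{document}
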